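\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Riesz transforms and Hardy spaces for arbitrary potentials]
{Riesz transforms and Hardy spaces for Dunkl--Schr\"odinger operators
with arbitrary nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B30; Secondary 42B20, 47D08, 35J10}
\keywords{Dunkl--Schr\"odinger operator, Hardy space, Riesz transform,
maximal function, Harnack inequality}

\begin{abstract}
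Let $L=-\Delta_k+V$, where $\Delta_k$ is the Dunkl Laplacian and
$0\leq V\in L^2_{\mathrm{loc}}(dw)$. We give a short proof that the
maximal Hardy space $H^1_L$ consists of those integrable functions whose
Riesz transforms $\widetilde R_jf$ are integrable, and that
\[
  \|f\|_{H^1_L}\asymp\|f\|_{L^1(dw)}
  +\sum_{j=1}^N\|\widetilde R_jf\|_{L^1(dw)}.
\]
Hejna-{\L}y\.zwa obtained this under three conditions involving $V$ and
a covering of $\RN$ by cubes. Our proof needs none of them, and its
constants do not depend on $V$. It reduces the theorem to the case $V=0$
by a single maximal estimate, which comes from a Harnack inequality in
time for $e^{t\Delta_k}-e^{-tL}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a root system in $\RN$ and a multiplicity function $k\geq0$. Write
$T_1,\dots,T_N$ for the Dunkl operators, $\Delta_k$ for the Dunkl
Laplacian, and $dw$ for the corresponding measure. This note concerns
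\[
  L=-\Delta_k+V,\qquad 0\leq V\in L^2_{\mathrm{loc}}(dw),
\]
the semigroups $H_t=e^{t\Delta_k}$ and $K_t=e^{-tL}$, and the space
$H^1_L$ of all $f\in L^1(dw)$ for which $\sup_{t>0}|K_tf|$ is integrable.

The description of the classical space $H^1$ by Riesz transforms goes
back to Fefferman and Stein~\cite{FS}. Anker, Dziuba\'nski and
Hejna~\cite{ADzH} extended it to $\Delta_k$. For Euclidean Schr\"odinger
operators, the Riesz transforms map $H^1_L$ into $L^1$ for every
nonnegative potential~\cite{HLMMY}, while the full characterization was
proved for various classes of potentials
in~\cite{DZ99,DP10,DP11,DZ14}. In the Dunkl--Schr\"odinger setting it is
due to Hejna-{\L}y\.zwa~\cite[Theorem~4.4]{HL}. She assumes that there is
a covering of $\RN$ by cubes satisfying a geometric condition~(F), a
decay condition~(D) on $K_t$, and a local integral condition~(K) on $V$.
Her proof follows the localization scheme of~\cite{DP11}. It uses the
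atomic decomposition of $H^1_L$ from~\cite{H21}, the local Hardy spaces
of~\cite{H20}, weighted bounds for Dunkl derivatives of the kernels, and
commutator estimates.

Our aim is a simpler proof, with no localization, no atoms for $H^1_L$,
and no weighted bounds for derivatives. It does not use (F), (D) or~(K),
so the resulting Theorem~\ref{thm:main} holds for every potential as
above. The argument rests on two facts about the operator
$U=(-\Delta_k)^{1/2}L^{-1/2}$, which is bounded on $L^1(dw)$:
\begin{equation}\label{eq:two_facts}
  \widetilde R_jf=\sqrt\pi\,R_jUf,
  \qquad
  \Big\|\sup_{t>0}|K_tf-H_tUf|\Big\|_{L^1(dw)}\leq C\|f\|_{L^1(dw)}.
\end{equation}
Here $\widetilde R_j$ and $R_j$ are the Riesz transforms of $L$ and of
$-\Delta_k$. Given~\eqref{eq:two_facts}, it remains to apply the theorem
of~\cite{ADzH} for $V=0$ to the function $Uf$. That theorem, which also
underlies the local theory used in~\cite{HL}, is the only result on Hardy
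spaces that we quote.

The factorization in~\eqref{eq:two_facts} is not new. Dziuba\'nski and
Zienkiewicz~\cite{DZ14} used it for Green bounded potentials on
$\mathbb R^d$, showing by atoms and molecules that $U$ is then an
isomorphism of $H^1_L$ onto $H^1$. Dziuba\'nski~\cite{Dz} proved that
$\|U\|_{L^1\to L^1}\leq2$ for all nonnegative potentials, and noted that
his method applies to Dunkl operators. The idea of passing to the free
Hardy space through a correction of $f$ appears earlier
in~\cite{DZ05,DP10}, where $V$ has compact support and the correction is
$I-VL^{-1}$. What we add is the maximal estimate in~\eqref{eq:two_facts}
for arbitrary $V$. Its key step is the observation that $H_t-K_t$
inherits from $H_t$ a Harnack inequality in time
(Lemma~\ref{lem:Harnack}).

After the preliminaries, Section~\ref{sec:Riesz} constructs the Riesz
transforms together with their factorization, and
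Section~\ref{sec:statement} states the theorem.
Section~\ref{sec:kernel} contains two kernel estimates, and
Section~\ref{sec:free} treats the case $V=0$. The last two sections prove
the maximal estimate and deduce the theorem.

\section{Preliminaries}

All constants $C,c>0$ depend only on the root system and on $k$. We
abbreviate $\|\cdot\|_{L^p(dw)}$ to $\|\cdot\|_p$ and write
$\langle f,\varphi\rangle=\int f\varphi\,dw$. Functions are regarded as
distributions through this pairing.

\subsection{Dunkl operators and the Dunkl transform}

Let $R$ be a normalized root system, with reflections $\sigma_\alpha$ and
reflection group $G$, and let $k\geq0$ be a $G$-invariant function on
$R$. The Dunkl operators~\cite{Dunkl} and the measure $dw$ are
\[
  T_jf(\bx)=\partial_jf(\bx)+\sum_{\alpha\in R}\frac{k(\alpha)}2\alpha_j
  \frac{f(\bx)-f(\sigma_\alpha\bx)}{\langle\alpha,\bx\rangle},
  \qquad
  dw(\bx)=\prod_{\alpha\in R}|\langle\alpha,\bx\rangle|^{k(\alpha)}\,d\bx,
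\]
and $\Delta_k=\sum_jT_j^2$. Put $\bN=N+\sum_{\alpha\in R}k(\alpha)$. The
measure $dw$ is $G$-invariant, and
\begin{equation}\label{eq:doubling}
  w(B(\bx,r_2))\leq C(r_2/r_1)^{\bN}\,w(B(\bx,r_1)),
  \qquad 0<r_1\leq r_2.
\end{equation}
Each $T_j$ is continuous and skew-symmetric on $\mathcal S(\RN)$, and so
acts on $\mathcal S'(\RN)$. The Dunkl transform $\F$ is an automorphism
of $\mathcal S(\RN)$ and of $\mathcal S'(\RN)$. It satisfies
$\F(T_jf)=i\xi_j\F f$ and $\|\F f\|_\infty\leq C\|f\|_1$;
see~\cite{deJeu}.

\subsection{The heat semigroup}

We have $\F(H_tf)=e^{-t\|\xi\|^2}\F f$, and $H_t$ is strongly continuous
on $L^1(dw)$. Its kernel $h_t(\bx,\by)$ is positive and symmetric, with
$\int h_t(\bx,\by)\,dw(\bx)=1$. By R\"osler's results~\cite{R98,R99},
\[
  h_t(\bx,\by)=c_k^{-1}(2t)^{-\bN/2}\int e^{-A/(4t)}\,d\mu_{\bx}(\eta),
  \qquad A=\|\bx\|^2+\|\by\|^2-2\langle\by,\eta\rangle,
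\]
where $c_k>0$ and $\mu_{\bx}$ is a probability measure supported in
$\{\|\eta\|\leq\|\bx\|\}$. On this support $A\geq0$. Therefore
$h_t\leq Ct^{-\bN/2}$ and
\begin{equation}\label{eq:monotone}
  h_s(\bx,\by)\leq(t/s)^{\bN/2}h_t(\bx,\by),\qquad 0<s\leq t.
\end{equation}
Differentiating the integrand $m$ times in $t$ multiplies it by $t^{-m}$
and by a polynomial in $A/t$, which is at most $Ce^{A/(8t)}$ in absolute
value. Hence
\begin{equation}\label{eq:time_derivative}
  |\partial_t^mh_t(\bx,\by)|\leq Ct^{-m}h_{2t}(\bx,\by),\qquad m=1,2.
\end{equation}
In Section~\ref{sec:free} we also need the Gaussian bound
\cite[Theorem~4.1]{ADzH}
\begin{equation}\label{eq:Gauss}
  h_t(\bx,\by)\leq\frac{Ce^{-c\,d(\bx,\by)^2/t}}{w(B(\by,\sqrt t))},
  \qquad d(\bx,\by)=\min_{\sigma\in G}\|\sigma\bx-\by\|.
\end{equation}

\subsection{The Schr\"odinger semigroup}

By~\cite[Theorems~4.6 and~4.8]{AH}, the operator $-\Delta_k+V$ is
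essentially self-adjoint on $C_c^\infty(\RN)$. Its closure $L$ is
associated with the form $\sum_j\|T_jf\|_2^2+\|V^{1/2}f\|_2^2$, and $K_t$
has a kernel with
\begin{equation}\label{eq:domination}
  0\leq k_t(\bx,\by)\leq h_t(\bx,\by).
\end{equation}
For $f\in L^1(dw)$ we choose, as in~\cite{HL}, the version of $K_tf(\bx)$
that is continuous in $t>0$ for almost every $\bx$. Suprema in $t$ are
then taken over the positive rationals, so it suffices to prove pointwise
bounds almost everywhere for each fixed $t$.

The next lemma is standard (see \cite[Lemma~16 and its proof]{H21}). We
include a proof to show that it needs no further hypothesis on $V$.

\begin{lemma}
For $f\in L^1(dw)$ and $t>0$,
\begin{equation}\label{eq:Duhamel}
  H_tf-K_tf=\int_0^tH_{t-s}VK_sf\,ds,
\end{equation}
\begin{equation}\label{eq:mass}
  \int_0^\infty\|VK_sf\|_1\,ds\leq\|f\|_1.
\end{equation}
\end{lemma}

\begin{proof}
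Let $0\leq f\in L^1(dw)\cap L^2(dw)$ and $0\leq\varphi\in C_c^\infty(\RN)$.
Put $\psi_s=H_{t-s}\varphi$, and choose smooth cutoffs
$\chi_n=\chi(\cdot/n)$ with $0\leq\chi_n\uparrow1$. Since
$\chi_n\psi_s\in C_c^\infty(\RN)$,
\[
  \frac{d}{ds}\langle K_sf,\chi_n\psi_s\rangle
  =\langle K_sf,\Delta_k(\chi_n\psi_s)-\chi_n\Delta_k\psi_s\rangle
  -\langle VK_sf,\chi_n\psi_s\rangle.
\]
The set $\{\psi_s:0\leq s\leq t\}$ is bounded in $\mathcal S(\RN)$, so
the first term on the right tends to $0$ uniformly in $s$. Integrate over
$(0,t)$ and apply monotone convergence to the second term. This
gives~\eqref{eq:Duhamel} tested against $\varphi$. By monotone
convergence again, \eqref{eq:Duhamel} holds for all
$0\leq f\in L^1(dw)$, and integrating it yields
$\int_0^t\|VK_sf\|_1\,ds=\|f\|_1-\|K_tf\|_1$. The general case follows by
linearity and $|K_sf|\leq K_s|f|$.
\end{proof}

\section{Riesz transforms}\label{sec:Riesz}

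For $g\in L^1(dw)$, the Dunkl--Riesz transform $R_jg$ is the tempered
distribution with $\F(R_jg)=i\xi_j\|\xi\|^{-1}\F g$. For $f\in L^1(dw)$
and $0<\varepsilon<1$, let
\[
  \widetilde R_j^\varepsilon f
  =T_j\int_\varepsilon^{1/\varepsilon}K_tf\,\frac{dt}{\sqrt t}
  \in\mathcal S'(\RN).
\]
These are the truncations of~\cite{HL}, where $T_j$ is applied to the
kernel instead. Indeed, the spectral theorem and~\eqref{eq:domination}
give
\[
  \|T_{j,\bx}k_t(\cdot,\by)\|_2
  \leq\|L^{1/2}K_{t/2}\,k_{t/2}(\cdot,\by)\|_2\leq Ct^{-1/2-\bN/4},
\]
so Fubini's theorem allows $T_j$ to pass under the integrals.

We define $U$ by an explicit formula:
\begin{equation}\label{eq:U}
  Uf=f-\int_0^\infty\!\!\int_0^\infty H_{us}VK_sf\;\omega(u)\,du\,ds,
  \qquad \omega(u)=\frac1{\pi\sqrt u\,(1+u)}.
\end{equation}
Since $\int_0^\infty\omega(u)\,du=1$, estimate~\eqref{eq:mass} shows that
the integral converges absolutely in $L^1(dw)$ and that
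\begin{equation}\label{eq:U_bound}
  \|Uf\|_1\leq2\|f\|_1.
\end{equation}

\begin{proposition}\label{prop:factor}
For $f\in L^1(dw)$, the limit
$\widetilde R_jf=\lim_{\varepsilon\to0^+}\widetilde R_j^\varepsilon f$
exists in $\mathcal S'(\RN)$ and equals $\sqrt\pi\,R_jUf$.
\end{proposition}

\begin{proof}
Fix $\xi\neq0$ and put $\lambda=\|\xi\|^2$. By~\eqref{eq:Duhamel},
\[
  \F(K_tf)(\xi)=e^{-t\lambda}\F f(\xi)
  -\int_0^te^{-(t-s)\lambda}\F(VK_sf)(\xi)\,ds.
\]
Using $t^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-tr}r^{-1/2}\,dr$ and then
substituting $r=u\lambda$, we find, for $s\geq0$,
\[
  \int_s^\infty e^{-(t-s)\lambda}\,\frac{dt}{\sqrt t}
  =\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-sr}}{\lambda+r}\,
  \frac{dr}{\sqrt r}
  =\frac{\sqrt\pi}{\|\xi\|}\int_0^\infty e^{-us\lambda}\omega(u)\,du
  \leq\frac{\sqrt\pi}{\|\xi\|}.
\]
Fubini's theorem, \eqref{eq:mass} and~\eqref{eq:U} now give
\[
  \int_0^\infty|\F(K_tf)(\xi)|\,\frac{dt}{\sqrt t}
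  \leq\frac{C\|f\|_1}{\|\xi\|},
  \qquad
  \int_0^\infty\F(K_tf)(\xi)\,\frac{dt}{\sqrt t}
  =\frac{\sqrt\pi}{\|\xi\|}\F(Uf)(\xi).
\]
Thus the functions $\F(\widetilde R_j^\varepsilon f)
=i\xi_j\int_\varepsilon^{1/\varepsilon}\F(K_tf)\,t^{-1/2}\,dt$ are
uniformly bounded and converge almost everywhere to
$\sqrt\pi\,\F(R_jUf)$. This implies convergence in $\mathcal S'(\RN)$.
\end{proof}

\section{Statement of the result}\label{sec:statement}

For $f,g\in L^1(dw)$, set
\[
  f^*=\sup_{t>0}|K_tf|,\qquad g^+=\sup_{t>0}|H_tg|.
\]
Then $H^1_L=\{f\in L^1(dw):f^*\in L^1(dw)\}$, with
$\|f\|_{H^1_L}=\|f^*\|_1$. A distribution is said to lie in $L^1(dw)$ if
it is given by an integrable function.

\begin{theorem}\label{thm:main}
Let $0\leq V\in L^2_{\mathrm{loc}}(dw)$. A function $f\in L^1(dw)$ lies
in $H^1_L$ if and only if
$\widetilde R_1f,\dots,\widetilde R_Nf\in L^1(dw)$. In that case
\[
  C^{-1}\|f\|_{H^1_L}\leq\|f\|_1+\sum_{j=1}^N\|\widetilde R_jf\|_1
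  \leq C\|f\|_{H^1_L},
\]
where $C$ depends only on $R$ and $k$.
\end{theorem}

This is \cite[Theorem~4.4]{HL} with the hypotheses (F), (D) and~(K)
removed. For $k\equiv0$ it covers all Euclidean Schr\"odinger operators
with nonnegative, locally square integrable potentials.

\section{Kernel estimates}\label{sec:kernel}

The first estimate involves only the free heat kernel.

\begin{lemma}\label{lem:free}
For $s,u>0$, let
\[
  m_{s,u}(\bx,\by)=\sup_{t>0}
  \big|h_{t+us}(\bx,\by)-\mathbf 1_{\{t>2s\}}h_{t-s}(\bx,\by)\big|.
\]
Then $\int m_{s,u}(\bx,\by)\,dw(\bx)\leq C(1+|\log u|)$ for every
$\by\in\RN$.
\end{lemma}

\begin{proof}
Put $q_r=\int_r^\infty|\partial_t^2h_t|\,dt$.
By~\eqref{eq:time_derivative}, $\int q_r(\bx,\by)\,dw(\bx)\leq C/r$.
Also $\partial_th_t\to0$ as $t\to\infty$, so $|\partial_th_t|\leq q_r$
for all $t\geq r$. Consequently,
\[
  |h_{\tau+b}-h_{\tau+a}|\leq\int_a^bq_r\,dr,
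  \qquad \tau\geq0,\quad 0<a\leq b.
\]
For $t>2s$, apply this with $(\tau,a,b)=(t-2s,\,s,\,(2+u)s)$. For
$t\leq2s$, apply it with $(\tau,a,b)=(0,\,us,\,t+us)$. We obtain
\[
  m_{s,u}\leq h_{us}+\int_{\min(1,u)s}^{(2+u)s}q_r\,dr.
\]
The integral of the right side in $\bx$ is at most
$1+C\log\frac{2+u}{\min(1,u)}$.
\end{proof}

The second estimate is the Harnack inequality. Put $D_t=H_t-K_t$. For
operators on $L^1(dw)$, we write $S_1\leq S_2$ if $S_1v\leq S_2v$
whenever $v\geq0$. By~\eqref{eq:domination}, $K_t\geq0$ and $D_t\geq0$.

\begin{lemma}\label{lem:Harnack}
If $0<a\leq t\leq3a$, then $D_t\leq2\cdot5^{\bN/2}D_{3a}$.
\end{lemma}

\begin{proof}
For $r,s>0$, the semigroup laws give
\begin{equation}\label{eq:algebra}
  D_{r+s}=H_sD_r+D_sK_r=D_rH_s+K_rD_s.
\end{equation}
Take $r=t/2$ and $s=3a-r$, so that $r\leq s\leq5r$. All four products
in~\eqref{eq:algebra} are positive operators, whence $H_sD_r\leq D_{3a}$
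and $D_rH_s\leq D_{3a}$. Moreover, $K_r\leq H_r\leq5^{\bN/2}H_s$
by~\eqref{eq:monotone}. Applying~\eqref{eq:algebra} with both times equal
to $r$, we get
\[
  D_t=H_rD_r+D_rK_r\leq5^{\bN/2}(H_sD_r+D_rH_s)
  \leq2\cdot5^{\bN/2}D_{3a}.\qedhere
\]
\end{proof}

\section{The Hardy space of the Dunkl Laplacian}\label{sec:free}

Let $\mathcal Mg(\bx)=\sup_{\|\bx-\by\|^2<t}|H_tg(\by)|$ be the
nontangential heat maximal function.

\begin{theorem}[{\cite[Section~2, characterizations A and C]{ADzH}}]
\label{thm:free}
For $g\in L^1(dw)$, we have $\mathcal Mg\in L^1(dw)$ if and only if
$R_1g,\dots,R_Ng\in L^1(dw)$, and then
\[
  C^{-1}\|\mathcal Mg\|_1\leq\|g\|_1+\sum_{j=1}^N\|R_jg\|_1
  \leq C\|\mathcal Mg\|_1.
\]
\end{theorem}

Since $H^1_L$ is defined by a radial maximal function, we need to compare
$\mathcal Mg$ with $g^+$. Clearly $g^+\leq\mathcal Mg$. The converse
bound in norm follows from a classical absorption argument
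(compare~\cite{FS,ST}), carried out with the orbit distance.

\begin{lemma}\label{lem:radial}
For $g\in L^1(dw)$, we have $\|\mathcal Mg\|_1\leq C\|g^+\|_1$.
\end{lemma}

\begin{proof}
Suppose first that $g$ is bounded. Put $\kappa=2\bN+1$,
$\rho_t(\bx,\by)=1+d(\bx,\by)/\sqrt t$, and
\[
  \Phi(\bx)=\sup_{t>0,\ \by\in\RN}\rho_t(\bx,\by)^{-2\kappa}|H_tg(\by)|.
\]
Then $\Phi$ is finite and $\mathcal Mg\leq4^\kappa\Phi$. Write
$H_{2t}g=H_t(H_tg)$. From~\eqref{eq:Gauss} and
$\rho_t(\bx,\bz)\leq\sqrt2\,\rho_{2t}(\bx,\by)\rho_t(\by,\bz)$ we get
\begin{align*}
  \rho_{2t}(\bx,\by)^{-2\kappa}|H_{2t}g(\by)|
  &\leq C\int\rho_t(\bx,\bz)^{-2\kappa}|H_tg(\bz)|\,
  \frac{dw(\bz)}{w(B(\bz,\sqrt t))}\\
  &\leq C\Phi(\bx)^{1/2}\int\rho_t(\bx,\bz)^{-\kappa}g^+(\bz)^{1/2}\,
  \frac{dw(\bz)}{w(B(\bz,\sqrt t))}.
\end{align*}
By~\eqref{eq:doubling}, the last integral is at most
\[
  \sum_{\sigma\in G}\frac{C}{w(B(\sigma\bx,\sqrt t))}
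  \int\Big(1+\frac{\|\sigma\bx-\bz\|}{\sqrt t}\Big)^{-\bN-1}
  g^+(\bz)^{1/2}\,dw(\bz)
  \leq C\sum_{\sigma\in G}M\big(\sqrt{g^+}\big)(\sigma\bx),
\]
where $M$ is the Hardy--Littlewood maximal operator of the doubling
measure $dw$. Taking the supremum over $t$ and $\by$ gives
$\Phi(\bx)^{1/2}\leq C\sum_\sigma M(\sqrt{g^+})(\sigma\bx)$. Since $M$ is
bounded on $L^2(dw)$, we conclude that $\|\Phi\|_1\leq C\|g^+\|_1$.

For general $g$, the function $H_\varepsilon g$ is bounded,
$(H_\varepsilon g)^+\leq g^+$, and
$\mathcal Mg\leq\liminf_{\varepsilon\to0^+}\mathcal M(H_\varepsilon g)$.
Fatou's lemma finishes the proof.
\end{proof}

\section{The maximal estimate}

\begin{proposition}\label{prop:maximal}
For every $f\in L^1(dw)$,
\[
  \Big\|\sup_{t>0}|K_tf-H_tUf|\Big\|_1\leq C\|f\|_1.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:Duhamel} and~\eqref{eq:U}, we have
$K_tf-H_tUf=I_t-J_t$, where
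\[
  I_t=\int_0^\infty\!\!\int_0^\infty
  \big(H_{t+us}-\mathbf 1_{\{t>2s\}}H_{t-s}\big)VK_sf\;\omega(u)\,du\,ds,
  \qquad
  J_t=\int_{t/2}^tH_{t-s}VK_sf\,ds.
\]
Lemma~\ref{lem:free}, Tonelli's theorem and~\eqref{eq:mass} yield
\[
  \Big\|\sup_{t>0}|I_t|\Big\|_1
  \leq C\int_0^\infty(1+|\log u|)\,\omega(u)\,du
  \int_0^\infty\|VK_sf\|_1\,ds\leq C\|f\|_1.
\]

To estimate $J_t$, choose $a=2^n$, $n\in\mathbb Z$, with $2a\leq t<4a$.
Formula~\eqref{eq:Duhamel} applied to $K_a|f|$, followed by
Lemma~\ref{lem:Harnack}, gives
\[
  |J_t|\leq\int_a^tH_{t-s}VK_s|f|\,ds=D_{t-a}K_a|f|\leq CD_{3a}K_a|f|.
\]
The right side depends on $t$ only through $n$. It is nonnegative, and
$H_{3a}$ preserves integrals, so
\[
  \big\|D_{3a}K_a|f|\big\|_1
  =\big\|K_a|f|\big\|_1-\big\|K_{4a}|f|\big\|_1.
\]
The sum over $n$ therefore telescopes:
\[
  \Big\|\sup_{t>0}|J_t|\Big\|_1
  \leq C\sum_{n\in\mathbb Z}
  \Big(\big\|K_{2^n}|f|\big\|_1-\big\|K_{2^{n+2}}|f|\big\|_1\Big)
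  \leq2C\|f\|_1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $f\in L^1(dw)$ and $g=Uf$. By~\eqref{eq:U_bound} and
Proposition~\ref{prop:factor}, we have $\|g\|_1\leq2\|f\|_1$ and
$\widetilde R_jf=\sqrt\pi\,R_jg$.

\subsection{The first inequality}

If every $\widetilde R_jf$ is integrable, then so is every $R_jg$.
Proposition~\ref{prop:maximal} and Theorem~\ref{thm:free} give
\[
  \|f^*\|_1\leq\|\mathcal Mg\|_1+C\|f\|_1
  \leq C\Big(\|f\|_1+\sum_{j=1}^N\|\widetilde R_jf\|_1\Big).
\]
In particular, $f\in H^1_L$.

\subsection{The second inequality}

Suppose that $f\in H^1_L$. By~\eqref{eq:Duhamel} and~\eqref{eq:mass},
$K_tf\to f$ in $L^1(dw)$ as $t\to0^+$, so $\|f\|_1\leq\|f^*\|_1$.
Lemma~\ref{lem:radial} and Proposition~\ref{prop:maximal} now show that
\[
  \|\mathcal Mg\|_1\leq C\|g^+\|_1
  \leq C\big(\|f^*\|_1+\|f\|_1\big)\leq C\|f^*\|_1.
\]
By Theorem~\ref{thm:free}, each $\widetilde R_jf=\sqrt\pi\,R_jg$ is
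integrable, and
\[
  \|f\|_1+\sum_{j=1}^N\|\widetilde R_jf\|_1\leq C\|f\|_{H^1_L}.
\]
No constant in the argument depends on $V$. \qed

\end{document}
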